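\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\eff}{{\rm eff}}

\begin{document}

\title{Defect modes created by oscillatory perturbations\\ of a periodic potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_Q=-\partial_x^2+Q$ be a periodic Schr\"odinger operator on the line, and let $q_\eps$ be a localized potential oscillating on the scale $\eps$. Duch\^ene, Vuki\'cevi\'c and Weinstein showed that $H_Q+q_\eps$ has an eigenvalue at a distance of order $\eps^4$ below each lower band edge that borders a gap, and that the eigenpair is described by an effective Dirac well. We give a short proof in physical space. It consists of Green's formula, one lemma proved by integration by parts, and the interlacing of the zeros and poles of a scalar function. It requires less regularity and allows a relative error as small as $O(\eps)$, in place of $O(\eps^{1/6})$. The most general form of the original theorem omits a localization hypothesis and is false without one. We identify the condition that is necessary and sufficient, and prove the theorem under that condition.
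\end{abstract}

\section{Introduction}

Let $Q$ be real-valued and one-periodic. The spectrum of
\[ H_Q=-\partial_x^2+Q(x) \]
in $L^2(\RR)$ consists of bands, and a localized defect can place eigenvalues in the gaps between them. For a weak defect $\lambda V$, such eigenvalues lie within $O(\lambda^2)$ of a band edge \cite{Si76,GS,DVWb}. This article concerns defects $q_\eps$ of size one that oscillate at frequencies of order $1/\eps$ or higher. They are invisible at first order, but at second order they act as a shallow potential well. The resulting bound state of
\[ H^\eps=H_Q+q_\eps \]
was described by Duch\^ene, Vuki\'cevi\'c and Weinstein \cite{DVW}. Our purpose is to give a simple proof of their theorem.

\subsection{Discussion of results}

Denote by $E_0(k)\le E_1(k)\le\cdots$ the eigenvalues of $H_Q$ under the condition $u(x+1)=e^{2\pi ik}u(x)$. The ranges of these functions are the bands. Throughout, $Q\in W^{2,\infty}(\RR)$, and $E_\star=E_{b_*}(k_*)$ is the lower endpoint of a band and borders a gap. The half-line below the spectrum counts as a gap. Let $u$ be a real eigenfunction for $E_{b_*}(k_*)$, normalized by $\int_0^1u^2=1$, and set
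\[ A=\frac1{8\pi^2}\,\partial_k^2E_{b_*}(k_*)>0 . \]
The basic example of an oscillatory defect is a real-valued two-scale function
\begin{equation}\label{twoscale}
q_\eps(x)=\sum_{j\ne0}q_j(x)e^{2\pi i\lambda_jx/\eps},\qquad \inf_{j\ne0}|\lambda_j|>0,\qquad \inf_{j\ne l}|\lambda_j-\lambda_l|>0 .
\end{equation}

\begin{Theorem}\label{thm:two}
Let $q_\eps$ be given by \eqref{twoscale}, where the $q_j$ are not all zero and
$\sum_j\big(\|q_j\|_{H^4}+\|\,|x|^{1/2}q_j\|_{L^2}\big)<\infty$. Put
\begin{equation}\label{Btwo}
B=\sum_{j\neq0}\frac1{(2\pi\lambda_j)^2}\int_\RR u^2|q_j|^2\,dx>0 .
\end{equation}
For small $\eps$, the operator $H^\eps$ has a simple discrete eigenvalue $E^\eps$ and an eigenfunction $\psi^\eps$ with
\[
E^\eps=E_\star-\eps^4\frac{B^2}{4A}+O(\eps^5),\qquad
\sup_{x\in\RR}\Big|\psi^\eps(x)-u(x)e^{-\eps^2B|x|/(2A)}\Big|=O(\eps).
\]
\end{Theorem}

Here $-B^2/(4A)$ and $e^{-B|y|/(2A)}$ form the bound state of $-A\partial_y^2-B\delta(y)$, where $y=\eps^2x$. The general results, which assume no two-scale structure, are Theorem~\ref{thm:zero} for $Q\equiv0$ and Theorem~\ref{thm:main} for periodic $Q$.

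\begin{Remark}\label{rem:correction}
Our three theorems have the same numbers as their counterparts in the arXiv version of \cite{DVW}. The first two recover those counterparts in full. The third involves a correction. The text of \cite{DVW} describes $q_\eps$ as spatially localized, but the hypotheses listed in its Theorem~3.2 do not express this. They are unchanged when $q_\eps$ is translated by an arbitrary integer $n_\eps$, whereas the conclusion places the eigenfunction at the origin. The eigenvalue formula can fail as well (Example~\ref{ex}). We therefore add a localization condition, (L) below, and show that it follows from the conclusion (Proposition~\ref{prop:nec}). Thus we prove \cite[Theorem~3.2]{DVW} for every family $q_\eps$ for which it is true.
\end{Remark}

\subsection{Method of proof and relation to previous work}

For $Q\equiv0$ and two-scale $q_\eps$, the eigenvalue was found by Borisov and Gadyl'shin \cite{BG06} for compactly supported potentials, and in \cite{DVWa} through the transmission coefficient. Drouot \cite{Dr1} obtained full expansions by means of Fredholm determinants. Duch\^ene and Raymond \cite{DR} used a normal form and the min-max principle to treat potentials that spread as they oscillate. These works have no periodic background. Periodic backgrounds with compactly supported perturbations are treated in \cite{Bo07,BG08}.

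The only earlier proof we know for periodic $Q$ and general $q_\eps$ is that of \cite{DVW}. It splits the Gelfand--Bloch transform of the eigenfunction into near and far energy components, solves for the far component, and estimates the coupling between bands using asymptotics of high Bloch modes. It then appeals to a perturbation theory for band-limited Dirac wells from \cite{DVWb}.

We use only the two Floquet solutions at the energy under consideration. They give the Green's function of $H_Q$, and we insert it in the equation $(H^\eps-E)\psi=\text{source}$. Integration by parts replaces $q_\eps$ by $-w^2$, where $w$ is essentially a primitive of $-q_\eps$. This determines the shape of every solution, up to an error that is small in the supremum norm. Existence and uniqueness of the eigenvalue then follow from a sign count. There is no spectral decomposition, operator inversion or fixed point argument, and the case $Q\equiv0$ needs no separate analysis.

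The ingredients have precedents. Isolating the singular rank-one part of the Green's function goes back to Simon \cite{Si76}; for periodic operators see \cite{GS,BG08}. The effective well $-w^2$ goes back to Combescure and Ginibre \cite{CG}, and it underlies \cite{DR}. Negative Sobolev norms measure oscillation in \cite{GW,Dr1,Dr2}, and \cite[Section~2]{Dr1} combines them with a priori estimates for the Lippmann--Schwinger equation. The computation in Lemma~\ref{lem:avg} is a perturbed form of the classical third-order equation for a product of two solutions of Hill's equation \cite{MW}. Interlacing is a standard tool in rank-one perturbation theory \cite{Si95}. What this article contributes is their combination in Lemma~\ref{lem:avg} and Proposition~\ref{prop:apriori}, and the sharp condition (L).

\subsection{Outline of the paper}

Section~\ref{sec:bg} describes the Green's function near the band edge, and Section~\ref{sec:results} states the general results. Section~\ref{sec:key} contains the key lemma, and Section~\ref{sec:strategy} explains its use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:hyp} deduces Theorem~\ref{thm:zero} and shows that (L) is necessary. Theorem~\ref{thm:two} is deduced in Appendix~\ref{app}.

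\subsection{Definitions and notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR)$, $\|h\|_{H^s}=\|(1-\partial_x^2)^{s/2}h\|_2$, and $\widehat h(\xi)=\int e^{-2\pi ix\xi}h(x)\,dx$. Integrals without limits are over $\RR$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $Q$, the band edge and the constants in the hypotheses, and $\eps$ is small in terms of the same data. We usually abbreviate $q_\eps$ to $q$, and we set
\[
P=(1-\partial_x^2)^{-1}q,\qquad w=P',\qquad d\mu=\eps^{-2}u^2w^2\,dx,\qquad \rho(x)=\min\{1,\eps^2|x|\}.
\]
The function $P$ is called $Q_\eps$ in \cite{DVW}.

\section{Mathematical background}\label{sec:bg}

We take three textbook results for granted.
\begin{itemize}
\item \emph{Band edges} \cite[Chapter~2]{Ea}, \cite[Section~XIII.16]{RS}. At an edge $E_\star$ as above, $k_*\in\{0,1/2\}$ and the eigenvalue $E_{b_*}(k_*)$ is simple. The function $s\mapsto E_{b_*}(k_*+s)$ is even and analytic near $0$, with positive second derivative. In particular $u(x+1)=\pm u(x)$.
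\item \emph{The Kato--Rellich theorem} \cite[Section~XII.2]{RS}. A simple isolated eigenvalue of an analytic family of operators with a fixed domain continues analytically. So does its eigenvector, in the graph norm.
\item \emph{Weyl's theorem} \cite[Section~XIII.4]{RS}. A relatively compact perturbation preserves the essential spectrum. This applies to $q\in L^2(\RR)$, so the spectrum of $H^\eps$ in a gap of $H_Q$ is discrete.
\end{itemize}

\begin{Lemma}\label{lem:green}
For small $\kappa>0$ there are an energy $E(\kappa)=E_\star-A\kappa^2+O(\kappa^4)$, which is continuous and strictly decreasing in $\kappa$, a number $W=2A\kappa+O(\kappa^2)$, and a kernel $\Gamma$ such that
\begin{gather}
\big(H_Q-E(\kappa)\big)\Gamma(x,\cdot)=W\delta_x,\label{green1}\\
\Gamma(x,y)=e^{-\kappa|x-y|}\big(u(x)u(y)+O(\kappa)\big),\qquad |\partial_y\Gamma(x,y)|\lesssim e^{-\kappa|x-y|},\label{green2}
\end{gather}
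uniformly in $x$ and $y$.
\end{Lemma}

\begin{proof}
Let $h(\kappa)=-(\partial_x-\kappa)^2+Q$ act on functions with the same periodicity or antiperiodicity as $u$. The Kato--Rellich theorem gives an analytic eigenpair $(E(\kappa),p_\kappa)$ with $p_0=u$. Thus $p_\kappa=u+O(\kappa)$ in $H^2(0,1)$, hence in $W^{1,\infty}(\RR)$. For real $s$ we have $E(-2\pi is)=E_{b_*}(k_*+s)$. Therefore $E(\kappa)$ is even, is real for real $\kappa$, and has the stated expansion and monotonicity.

The functions $f_\pm=e^{\mp\kappa x}p_{\pm\kappa}$ solve $H_Qf_\pm=E(\kappa)f_\pm$. Hence $\Gamma(x,y)=f_+(\max\{x,y\})f_-(\min\{x,y\})$ satisfies \eqref{green1} and \eqref{green2}, with the constant $W=f_+f_-'-f_+'f_-$. Averaging this constant over a period gives
\[
W=-2\int_0^1(p_\kappa'-\kappa p_\kappa)\,p_{-\kappa}=-E'(\kappa)\int_0^1p_\kappa p_{-\kappa}=2A\kappa+O(\kappa^2).
\]
For the middle equality, differentiate $h(\kappa)p_\kappa=E(\kappa)p_\kappa$ in $\kappa$ and integrate against $p_{-\kappa}$, noting that the transpose of $h(\kappa)$ is $h(-\kappa)$.
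\end{proof}

\section{Defect states near a band edge; main results}\label{sec:results}

We begin with a homogeneous background, for which $E_\star=0$, $u\equiv1$ and $A=1$.

\begin{Theorem}\label{thm:zero}
Let $Q\equiv0$. Suppose that $q_\eps$ is real-valued and that, for some constants $B,C_0,\sigma_\eff>0$ and all small $\eps$,
\begin{gather*}
\|\widehat q_\eps\|_1+\|\widehat q_\eps\|_\infty+\|\widehat q_\eps{}'\|_\infty\le C_0,\qquad
\sup_{|\xi|\le1/(2\eps)}|\widehat q_\eps(\xi)|\le C_0\eps^4,\\
\Big|\eps^{-2}\int\frac{|\widehat q_\eps(\xi)|^2}{1+4\pi^2\xi^2}\,d\xi-B\Big|\le C_0\eps^{\sigma_\eff}.
\end{gather*}
Put $\sigma=\min\{1,\sigma_\eff\}$. For small $\eps$, the operator $H^\eps$ has exactly one eigenvalue within $\eps^4B^2/8$ of $-\eps^4B^2/4$. It is simple, and the eigenpair satisfies
\[
E^\eps=-\eps^4B^2/4+O(\eps^{4+\sigma}),\qquad \big\|\psi^\eps-e^{-\eps^2B|x|/2}\big\|_\infty=O(\eps^\sigma).
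\]
\end{Theorem}

This will be deduced from the result for a general background.

\begin{Theorem}\label{thm:main}
Let $B,C_0>0$ and $0<\sigma\le1$. Suppose that $q_\eps$ is real-valued and that, for all small $\eps$,
\begin{align}
&\|q_\eps\|_2+\|q_\eps\|_\infty\le C_0,\qquad \|q_\eps\|_{H^{-4}}\le C_0\eps^4,\tag{H1}\\
&\Big|\eps^{-2}\int u^2q_\eps P\,dx-B\Big|\le C_0\eps^\sigma,\tag{H2}\\
&\int\rho\,d\mu\le C_0\eps^\sigma.\tag{L}
\end{align}
Put $E_2=-B^2/(4A)$. There are $\eps_0,C>0$, depending only on $Q,b_*,B,C_0,\sigma$, such that for $0<\eps<\eps_0$ the operator $H^\eps$ has exactly one eigenvalue $E^\eps$ within $\eps^4|E_2|/2$ of $E_\star+\eps^4E_2$. It lies in the gap, is simple, and satisfies
\begin{equation}\label{eigval}
\big|E^\eps-E_\star-\eps^4E_2\big|\le C\eps^{4+\sigma}.
\end{equation}
A suitably normalized eigenfunction satisfies
\begin{equation}\label{eigfun}
\sup_{x\in\RR}\Big|\psi^\eps(x)-u(x)e^{-\eps^2B|x|/(2A)}\Big|\le C\eps^\sigma .
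\end{equation}
\end{Theorem}

Condition (L) says that the effective well is narrow compared with the decay length $\eps^{-2}$ of the bound state. It cannot be weakened.

\begin{Proposition}\label{prop:nec}
Assume {\rm(H1)} and {\rm(H2)}. If $H^\eps$ has an eigenvalue satisfying \eqref{eigval}, then $\int\rho(y-x_\eps)\,d\mu(y)\lesssim\eps^\sigma$ for some $x_\eps\in\RR$. If \eqref{eigfun} also holds, one can take $x_\eps=0$. In that case {\rm(L)} holds, possibly with a larger constant.
\end{Proposition}

\begin{Remark}\label{rem:compare}
The hypotheses of \cite[Theorem~3.2]{DVW} are $Q\in W^{4,\infty}$, condition (H2) with an exponent $\sigma_\eff>0$, and
\begin{equation}\label{DVWhyp}
\|\widehat q_\eps\|_1+\|\widehat q_\eps\|_\infty\lesssim1,\qquad \|\widehat q_\eps\|_{L^2(|\xi|\le1/(2\eps))}\lesssim\eps^6 .
\end{equation}
Its conclusion is \eqref{eigval} and \eqref{eigfun} with $\sigma=\min\{1/6,\sigma_\eff\}$, together with simplicity and uniqueness in the range \eqref{eigval}. By Lemma~\ref{lem:hyp}, \eqref{DVWhyp} implies (H1). Hence, under those hypotheses, that conclusion is equivalent to (L).

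The same lemma gives two easy ways to ensure (L). One is a uniform bound on $\|\,|x|^{\sigma/2}q_\eps\|_2$. The other is to add to \eqref{DVWhyp} the bound on $\widehat q_\eps{}'$ from Theorem~\ref{thm:zero}, in which case one may take $\sigma=\min\{1,\sigma_\eff\}$.
\end{Remark}

\section{Key technical results}\label{sec:key}

Only (H1) is assumed in this section. Let $S=(1-\partial_x^2)^{-1}P$, so that
\[ q=P-P'',\qquad P=S-S'' . \]
Interpolation in (H1) gives $\|q\|_{H^{-j}}\lesssim\eps^j$ for $0\le j\le4$. Together with the embedding $H^1\subset L^\infty$, this yields
\begin{equation}\label{sizes}
\begin{gathered}
\|S\|_2\lesssim\eps^4,\qquad\|S'\|_2\lesssim\eps^3,\qquad\|P\|_2\lesssim\eps^2,\qquad\|w\|_2\lesssim\eps,\\
\|S\|_\infty+\|S'\|_\infty+\|P\|_\infty\lesssim\eps .
\end{gathered}
\end{equation}
For $h\in W^{1,\infty}(\RR)$ we have $\int hqP=\int h(w^2+P^2)+\int h'Pw$. Hence
\begin{equation}\label{well}
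\int h\,qP=\int h\,w^2+O\big(\eps^3\|h\|_{W^{1,\infty}}\big).
\end{equation}

Fix $B>0$. We work in the interval of energies
\[
I_\eps=\Big\{E(\kappa):\ \kappa=\frac{\eps^2\theta}{2A},\quad \frac B2\le\theta\le2B\Big\},
\]
which lies in the gap for small $\eps$. From now on $E$, $\kappa$ and $\theta$ are related in this way. We study solutions of
\begin{equation}\label{forced}
(H^\eps-E)\psi=\eps^2t\,f,\qquad \psi\in H^2(\RR),\quad t\in\mathbb C,\quad E\in I_\eps,
\end{equation}
where $f=u\mathbf 1_{[0,1]}$, and we put $M=\|\psi\|_\infty+|t|$. The next lemma is the only place where the oscillations of $q$ interact with $\psi$.

\begin{Lemma}\label{lem:avg}
Let $\psi$ solve \eqref{forced}, let $x\in\RR$, and put $g=\Gamma(x,\cdot)$. Then, uniformly in $x$,
\[ \int q\,g\psi=-\int w^2g\psi+O(\eps^3M). \]
\end{Lemma}

\begin{proof}
With $V=Q-E$, the equations for $g$ and $\psi$ are
\[ g''=Vg-W\delta_x,\qquad \psi''=(V+q)\psi-\eps^2tf . \]
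The second gives $\|\psi''\|_\infty\lesssim M$, and hence $\|\psi'\|_\infty\lesssim M$. Define
\[
F=g\psi,\qquad \Lambda=(1-2V)F-2g'\psi',\qquad \Xi=(1-4V)F'-2V'F .
\]
Write $\equiv$ for equality modulo a measure of total variation $O(\eps^2M)$. Since $W=O(\eps^2)$, this absorbs all the terms containing $\delta_x$ or $f$. The product rule gives
\begin{align*}
F''&\equiv qF+F-\Lambda,\\
\Lambda'&\equiv\Xi-2qg'\psi,\\
\Xi'&\equiv Z:=(1-4V)(qF+F-\Lambda)-6V'F'-2V''F .
\end{align*}
By \eqref{green2}, the functions $F,F',\Lambda,\Xi,Z$ are all $O(Me^{-\kappa|x-y|})$ at the point $y$. In particular their $L^2$ norms are $O(M\kappa^{-1/2})=O(M/\eps)$.

We integrate by parts, using these three relations in turn. The neglected measures are paired with $P$, $S'$ and $S$, which are continuous and $O(\eps)$, so they contribute $O(\eps^3M)$. Up to errors of that size,
\begin{align*}
\int qF=\int P(F-F'')&=-\int qPF+\int P\Lambda,\\
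\int P\Lambda=\int S\Lambda+\int S'\Lambda'&=\int S\Lambda+\int S'\Xi-2\int S'qg'\psi\\
&=\int S(\Lambda-Z)-2\int S'qg'\psi .
\end{align*}
The last line is bounded by a constant times $\|S\|_2M/\eps+\|S'\|_2\|q\|_2M\lesssim\eps^3M$. Thus $\int qF=-\int qPF+O(\eps^3M)$, and \eqref{well} with $h=F$ completes the proof.
\end{proof}

\section{Strategy}\label{sec:strategy}

The Green's function $\Gamma/W$ has size $\eps^{-2}$, so the error in Lemma~\ref{lem:avg} changes $\psi$ by only $O(\eps M)$. Green's formula then shows that every solution of \eqref{forced} is close to a multiple of $ue^{-\kappa|x|}$, and it relates that multiple to $t$. The case $t=0$ describes all possible eigenpairs in $I_\eps$. The case $t=1$ gives the sign of the function $\langle f,(H^\eps-E)^{-1}f\rangle$, which is enough to count its poles.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set $\eta=\eps^\sigma\ge\eps$. By (H2) and \eqref{well} with $h=u^2$,
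\begin{equation}\label{mass}
\mu(\RR)=B+O(\eta).
\end{equation}

\subsection{The shape of a solution}

\begin{Proposition}\label{prop:apriori}
Let $\psi$ solve \eqref{forced}, and put $c=\int f\psi=\int_0^1u\psi$. Then
\begin{equation}\label{apriori}
\big\|\psi-c\,ue^{-\kappa|x|}\big\|_\infty\lesssim\eta|c|,\qquad \big|t-(\theta-B)c\big|\lesssim\eta|c| .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{green1} and Lemma~\ref{lem:avg},
\[
W\psi(x)=\int g\,(\eps^2tf-q\psi)=\eps^2t\int gf+\int g\,w^2\psi+O(\eps^3M).
\]
Divide by $\eps^2$, and use $W=\eps^2\theta+O(\eps^4)$, \eqref{green2} and $\|w\|_2^2\lesssim\eps^2$. This gives
\begin{equation}\label{repr}
\theta\psi(x)=u(x)\big(te^{-\kappa|x|}+\phi(x)\big)+O(\eps M),\qquad
\phi(x):=\eps^{-2}\int e^{-\kappa|x-y|}(uw^2\psi)(y)\,dy .
\end{equation}
So far only (H1) has been used. Since $|\phi|\lesssim M$, it follows that $|\psi|\lesssim M(|u|+\eps)$.

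Next, $|e^{-\kappa|x-y|}-e^{-\kappa|x|}e^{-\kappa|y|}|\le\min\{1,2\kappa|y|\}\lesssim\rho(y)$. Hence, by (L),
\[
\big|\phi(x)-\phi(0)e^{-\kappa|x|}\big|\lesssim\eps^{-2}\int\rho\,|u|\,w^2|\psi|\lesssim M\int\rho\,d\mu+\eps M\lesssim\eta M .
\]
Thus $\theta\psi=(t+\phi(0))\,ue^{-\kappa|x|}+O(\eta M)$. Integrating against $u$ over $[0,1]$ identifies the coefficient:
\[
\theta c=t+\phi(0)+O(\eta M),\qquad\text{and so}\qquad \psi=c\,ue^{-\kappa|x|}+O(\eta M).
\]
Substitute the last formula in the definition of $\phi(0)$. By (L), \eqref{mass} and $|c|\le M$,
\[
\phi(0)=c\int e^{-2\kappa|y|}\,d\mu(y)+O(\eta M)=Bc+O(\eta M).
\]
This proves \eqref{apriori} with $\eta M$ on the right-hand sides. Those two bounds imply $M\lesssim|c|+\eta M$, so $M\lesssim|c|$ for small $\eps$.
\end{proof}

\subsection{Conclusion of the proof}

\emph{Asymptotics and simplicity.} Let $\psi$ be an eigenfunction with eigenvalue $E\in I_\eps$, and apply \eqref{apriori} with $t=0$. The first bound shows that $c\ne0$. So the linear functional $c$ is injective on the eigenspace, and $E$ is simple. Normalize $c=1$. The second bound gives $\theta=B+O(\eta)$, so $E$ is not an endpoint of $I_\eps$. Now \eqref{eigval} follows from $E=E_\star-\eps^4\theta^2/(4A)+O(\eps^8)$. The estimate \eqref{eigfun} follows from the first bound, because changing $\kappa$ by a factor $1+O(\eta)$ changes $e^{-\kappa|x|}$ by $O(\eta)$, uniformly in $x$.

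\medskip\noindent
\emph{Existence and uniqueness.} The spectrum of $H^\eps$ in $I_\eps$ consists of finitely many eigenvalues. Away from them, the real function
\[ m(E)=\big\langle f,(H^\eps-E)^{-1}f\big\rangle \]
is continuous. Every eigenfunction has $\langle f,\psi\rangle=c\neq0$. By the spectral theorem, $m$ therefore tends to $+\infty$ on the left of each eigenvalue and to $-\infty$ on the right.

Apply \eqref{apriori} with $t=1$ to $\psi=\eps^2(H^\eps-E)^{-1}f$, for which $c=\eps^2m(E)$. We obtain
\[ 1=\eps^2m(E)\big(\theta-B+O(\eta)\big). \]
Thus $m$ has no zero in $I_\eps$. It is positive at the left endpoint, where $\theta=2B$, and negative at the right endpoint, where $\theta=B/2$. It must therefore have a pole. It cannot have two, since it would vanish between consecutive poles. So $I_\eps$ contains exactly one eigenvalue. For small $\eps$, the interval $I_\eps$ contains the neighborhood specified in the theorem, and that neighborhood contains the range \eqref{eigval}. \qed

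\section{The hypotheses; proofs of Theorem~\ref{thm:zero} and Proposition~\ref{prop:nec}}\label{sec:hyp}

\subsection{Sufficient conditions}

\begin{Lemma}\label{lem:hyp}
\begin{itemize}
\item[\rm(a)] Suppose that $\|\widehat q\|_1+\|\widehat q\|_\infty\lesssim1$, and that the $L^2$ norm or the $L^\infty$ norm of $\widehat q$ on $\{|\xi|\le1/(2\eps)\}$ is $O(\eps^4)$. Then {\rm(H1)} holds.
\item[\rm(b)] Under {\rm(H1)}, $\int\rho\,d\mu\lesssim\|\rho q\|_2+\eps$. In particular, {\rm(L)} holds if $\|\,|x|^{\sigma/2}q\|_2\lesssim1$.
\item[\rm(c)] If $\|\widehat q\|_1+\|\widehat q\,'\|_\infty\lesssim1$, then $\|\rho q\|_2\lesssim\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $\|q\|_\infty\le\|\widehat q\|_1$ and $\|q\|_2^2\le\|\widehat q\|_1\|\widehat q\|_\infty$. In $\int(1+4\pi^2\xi^2)^{-4}|\widehat q|^2\,d\xi$, each of the regions $|\xi|\le1/(2\eps)$ and $|\xi|>1/(2\eps)$ contributes $O(\eps^8)$.

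(b) By \eqref{well}, $\int\rho w^2=\int\rho qP+O(\eps^3)\lesssim\eps^2\|\rho q\|_2+\eps^3$. Also $\rho\le\eps^\sigma|x|^{\sigma/2}$.

(c) Let $D_s=\widehat q(\cdot+s)-\widehat q$. By Plancherel's theorem,
\[ 2\int(1-\cos2\pi sx)\,q^2\,dx=\|D_s\|_2^2\le\|D_s\|_1\|D_s\|_\infty\lesssim|s| . \]
Average over $0<s<\eps^2$, and use $1-\frac{\sin z}z\gtrsim\min\{1,z^2\}$. This gives $\int\rho^2q^2\lesssim\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Lemma~\ref{lem:hyp} gives (H1) and (L). Since $u\equiv1$, Plancherel's theorem shows that the last hypothesis is (H2). Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Necessity of localization}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By \eqref{eigval}, the eigenvalue lies in $I_\eps$ and has $\theta=B+O(\eta)$. Formula \eqref{repr}, which does not depend on (L), reads $\theta\psi=u\phi+O(\eps M)$. Hence $M\lesssim\|\phi\|_\infty$. Substituting the formula in the definition of $\phi$, we find
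\[ \theta\phi(x)=\int e^{-\kappa|x-y|}\phi(y)\,d\mu(y)+O\big(\eps\|\phi\|_\infty\big). \]
Choose any $x_\eps$ with $|\phi(x_\eps)|\ge(1-O(\eta))\|\phi\|_\infty$. Then $\int e^{-\kappa|x_\eps-y|}\,d\mu(y)\ge B-O(\eta)$. Subtracting this from \eqref{mass}, and using $1-e^{-\kappa|z|}\gtrsim\rho(z)$, proves the first assertion.

If \eqref{eigfun} holds, then $M\lesssim1$ and $u\phi=\theta ue^{-\kappa|x|}+O(\eta)$. Moreover $|\phi'|\lesssim\eps^2$. Integrating against $u$ over unit intervals gives $\phi=\theta e^{-\kappa|x|}+O(\eta)$ on $\RR$. So $x_\eps=0$ is an admissible choice.
\end{proof}

\begin{Example}\label{ex}
Take a nonzero real function $a\in C_c^\infty(0,1)$, and put
\[
a_\eps(x)=a(x)\cos(2\pi x/\eps),\qquad n_\eps=\lceil\eps^{-3}\rceil,\qquad q_\eps=a_\eps+a_\eps(\cdot-n_\eps).
\]
Since $\widehat a$ decays rapidly, \eqref{DVWhyp} holds. By Appendix~\ref{app}, $a_\eps$ satisfies (H2) with $\sigma=1$ and some constant $B_a>0$. The function $(1-\partial_x^2)^{-1}a_\eps=\frac12e^{-|\cdot|}*a_\eps$ and its derivative are $O(e^{-|x|})$, so the cross terms between the two bumps are exponentially small. As $u^2$ is one-periodic, $q_\eps$ satisfies (H2) with $B=2B_a$. It thus meets all the hypotheses on $q_\eps$ in \cite[Theorem~3.2]{DVW}.

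However, $\mu$ has mass $B_a+o(1)$ within distance $1/\eps$ of each of the points $0$ and $n_\eps$. So $\int\rho(y-x)\,d\mu(y)\ge B_a-o(1)$, uniformly in $x$. By Proposition~\ref{prop:nec}, for any $\sigma>0$ and all small $\eps$, no eigenvalue satisfies \eqref{eigval}.
\end{Example}

The step of \cite{DVW} that needs localization is the proof of its Lemma~7.6. There the product of the Bloch waves with quasi-momenta $k$ and $s$ is approximated by $u^2$ uniformly in $x$, although it contains the factor $e^{2\pi i(s-k)x}$.

\appendix
\section{Proof of Theorem~\ref{thm:two}}\label{app}

We check (H1), (L) and (H2) with $\sigma=1$. Put $\omega_j=2\pi\lambda_j/\eps$. The inequality $1+\omega^2\le2(1+k^2)(1+(k-\omega)^2)$ gives
\begin{equation}\label{peetre}
\|e^{i\omega x}a\|_{H^{-s}}\lesssim|\omega|^{-s}\|a\|_{H^s},\qquad s=2,4 .
\end{equation}
With $s=4$, this and the summability of $\|q_j\|_{H^4}$ yield (H1). Condition (L) then follows from Lemma~\ref{lem:hyp}(b).

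For (H2), observe that
\[
(1-\partial_x^2)\big(\omega_j^{-2}q_je^{i\omega_jx}\big)-q_je^{i\omega_jx}=\big(\omega_j^{-2}(q_j-q_j'')-2i\omega_j^{-1}q_j'\big)e^{i\omega_jx}.
\]
By \eqref{peetre}, the right side is $O(\eps^3\|q_j\|_{H^4})$ in $H^{-2}$. Hence $P=\sum_j\omega_j^{-2}q_je^{i\omega_jx}+O(\eps^3)$ in $L^2$. Since $P$ is real,
\[
\int u^2qP=\sum_{j,l}\omega_l^{-2}\int u^2q_j\overline{q_l}\,e^{i(\omega_j-\omega_l)x}\,dx+O(\eps^3).
\]
The terms with $j=l$ add up to $\eps^2B$, with $B$ given by \eqref{Btwo}. This number is positive because the zeros of $u$ are isolated. For $j\ne l$ we have $|\omega_j-\omega_l|\gtrsim1/\eps$, and one integration by parts bounds the term by $O(\eps^3\|q_j\|_{H^1}\|q_l\|_{H^1})$. Summing gives (H2), and Theorem~\ref{thm:main} applies. \qed

\end{document}
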